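\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\surf}{\mathrm{surf}}
\newcommand{\comp}{\mathrm{comp}}

\begin{document}

\title{Exact enumeration of automorphic conjugacy classes in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the orbits of $\Aut F_r$ on the free group $F_r$ according to the length of their shortest elements.
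For every fixed rank $r$, we show that the number of orbits of length $n$ can be computed exactly in time polynomial in $n$.
For $r=2$ we obtain a closed formula, which settles the enumeration problem posed by Cooper and Rowland, and we prove three of their conjectures on large orbits.
The count combines Euler characteristics of subcomplexes of Outer space with a formula for the minimal length of a word in terms of its JSJ decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Let $F_r$ be the free group of rank $r\geq 2$, with a fixed basis.
An \emph{automorphic conjugacy class}, or simply an \emph{orbit}, is an orbit of $\Aut F_r$ on $F_r$.
Its shortest elements are its \emph{minimal words}, and their length is the \emph{length} of the orbit.
Let $a_r(n)$ be the number of orbits of length $n$.

Whitehead's algorithm~\cite{Whitehead} decides whether two words lie in the same orbit, so one can find $a_r(n)$ by examining exponentially many words.
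Myasnikov and Shpilrain~\cite{MS}, Khan~\cite{Khan} and Lee~\cite{Lee} studied the number of minimal words in a single orbit.
Cooper and Rowland~\cite{CR} determined the structure of every orbit in rank two and listed the orbits of length at most $20$.
They asked for the number of orbits of each length and suggested that an exact enumeration might be possible.
To our knowledge none has been given, even in rank two, where the sequence is~\cite[A224073]{OEIS}.
The genericity theorems of Kapovich, Schupp and Shpilrain~\cite{KSS} imply that
\[
	a_r(n)\sim \frac{(2r-1)^n}{2^r\, r!\, n},
\]
although for $r=2$ and $n=20$ this estimate is still more than $50\%$ too large.
Elliott, Evetts and Levine~\cite{EEL} have recently studied the growth rate of the analogous function in other groups.

We give an exact enumeration in every rank.

\begin{theorem}\label{main}
For each $r\geq 2$ there is an algorithm that computes $a_r(n)$ in time polynomial in $n$.
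\end{theorem}

Since the number of digits of $a_r(n)$ grows linearly, the running time is polynomial in the size of the answer.
The algorithm is an explicit recursion, and it is a formula for $a_r(n)$ in the sense of Wilf~\cite{Wilf}.
In rank two no recursion is needed.
Let $\varphi$ be Euler's function, let $\omega=(1+\sqrt{-7})/2$, and let $[P]$ be $1$ if $P$ holds and $0$ otherwise.
With $N=i+j+k$, put
\begin{align*}
	c(i,j,k)&=\sum_{h=\max(i,j,k)}^{\lfloor N/2\rfloor}\frac{2^{N-2h}\,(h-1)!}{(N-2h)!\,(h-i)!\,(h-j)!\,(h-k)!},\\
	b(i,j)&=\frac1i\left(2^j\binom ij-[j=0](-1)^i\right).
\end{align*}

\begin{theorem}\label{rank two}
For $n\geq 1$ we have $a_2(n)=\frac16(\theta_1+3\theta_2+2\theta_3)-\delta+\beta$, where $m=n/d$, the indices $i,j,k$ are nonnegative, and
\begin{align*}
	\theta_1&=\sum_{d\mid n}\frac{\varphi(d)}{d}\sum_{\substack{i+j+k-\max(i,j,k)=m\\ d(i+j+k)\text{ even}}}c(i,j,k),\\
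	\theta_2&=\sum_{d\mid n}\frac{\varphi(2d)}{2d}\sum_{\min(i+2j,\,2i)=m}b(i,j),\\
	\theta_3&=[4\mid n]\,\frac{2}{3n}\sum_{2d\mid n}\varphi(3d)\left(2^{m/2}-(-1)^{m/2}\right),\\
	\delta&=\frac1{8n}\sum_{\substack{d\mid n\\ d\text{ odd}}}\varphi(d)\left(3^m+(-1)^m-2\right)
		+\frac1{4n}\sum_{\substack{d\mid n\\ d\equiv 2\bmod 4}}\varphi(d)\left(3^m-(-1)^m\right),\\
	\beta&=\frac1{4n}\sum_{\substack{d\mid n\\ d\text{ odd}}}\varphi(d)\left(2^m+(-1)^m+\omega^m+\overline{\omega}^m-2\right)-[4\mid n].
\end{align*}
\end{theorem}

The obstacle to counting orbits is that the number of minimal words varies from one orbit to another.
Our starting point is that the bases in which a word is minimal span a contractible complex~\cite{CV}.
If the word has finite stabilizer in $\Out F_r$, the alternating sum of the cells modulo the stabilizer is $1$.
These cells can be counted for all orbits together, without finding the orbits.
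Words with infinite stabilizer contribute other values, and we correct for them by recursion on JSJ decompositions.
The main step is Theorem~\ref{gluing}, which recovers the minimal length of a word from numerical invariants of the pieces of its decomposition.

Several of our tools have precedents.
Smillie and Vogtmann~\cite{SV} computed the Euler characteristic of $\Out F_r$ by summing over graphs, and our recursion resembles the graph sums of Getzler and Kapranov~\cite{GK}.
Minimum cuts in Whitehead graphs are used in~\cite{RVW}, and cuts in patterns of lines in~\cite{CM,Cashen}.
Filtering a group by the cost of cuts is an idea of Dicks and Dunwoody~\cite{DD}.
Diao and Feighn~\cite{DF} decide by other means when a graph of free groups is free.

The recursion requires more general objects than words.
Let $G$ be a free group of finite rank.
A \emph{weighted tuple} in $G$ consists of nontrivial conjugacy classes $c_1,\dots,c_k$, called \emph{curves}, with positive integer \emph{weights} $m_1,\dots,m_k$.
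We require that no curve is a proper power and that $c_i\neq c_j^{\pm1}$ for $i\neq j$.
Given a basis $X$ and $x\in X$, let $n_x=n_{x^{-1}}$ be the number of occurrences of $x^{\pm1}$ in the cyclically reduced words $c_1^{m_1},\dots,c_k^{m_k}$.
The basis is \emph{minimal} if $\sum_{x\in X}n_x$ is as small as possible, and this least value is the \emph{length} $\ell$ of the tuple.

Each $g\neq1$ has two endpoints $g^\pm$ in the boundary $\partial G$.
A \emph{line} is the pair of endpoints of an element of some $c_i$, and it has weight $m_i$.
A \emph{cut} is a clopen set $U\subset\partial G$; it is \emph{trivial} if it is empty or all of $\partial G$.
A cut \emph{crosses} a set if the set meets both $U$ and its complement.
The \emph{cost} $f(U)$ is the total weight of the lines that $U$ crosses.
It is finite, it is unchanged by translation and by complementation, and
\[
	f(U\cap V)+f(U\cup V)\leq f(U)+f(V).
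\]
For $p\in G$ and $z\in X^{\pm1}$, let $C(p,z)$ be the set of ends of the Cayley tree that are reached from $p$ in the direction $z$.
For $A\subset X^{\pm1}$ write $f(A)=f(\bigcup_{z\in A}C(1,z))$.
This is the capacity of $A$ in the weighted Whitehead graph, and $f(\{z\})=n_z$.
We use Whitehead's theorem in the following form~\cite[Section~I.4]{LS}.

\begin{theorem*}[Whitehead]
The basis $X$ is minimal if and only if $f(A)\geq n_x$ whenever $A\subset X^{\pm1}$ contains $x$ but not $x^{-1}$.
\end{theorem*}

In a minimal basis, the Whitehead graph controls all cuts.

\begin{lemma}\label{straighten}
Let $X$ be minimal, let $U$ be a cut, and let $p\in G$.
Then the set $A_p=\{z\in X^{\pm1}: pz^\infty\in U\}$ satisfies $f(A_p)\leq f(U)$.
\end{lemma}

\begin{proof}
We may assume $p=1$.
For a vertex $q\neq1$ with last letter $x$, let $V_q=\bigcup_{z\neq x^{-1}}C(q,z)$, and call $q$ \emph{mixed} if $U$ crosses $V_q$.
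We use induction on the number of mixed vertices, which is finite.
If there are none, then $f(A_1)=f(U)$.

Otherwise let $q$ be a mixed vertex farthest from $1$, with last letter $x$.
Then $U$ crosses no $C(q,z)$ with $z\neq x^{-1}$.
Passing to the complement if necessary, assume $C(q,x)\subset U$.
The set $U\cap V_q$ is a union of sets $C(q,z)$ that includes $z=x$ and omits $z=x^{-1}$.
Hence $f(U\cap V_q)\geq n_x=f(V_q)$, and so $f(U\cup V_q)\leq f(U)$.
The cut $U\cup V_q$ has fewer mixed vertices.
It gives the same set $A_1$, because $z^\infty\in V_q$ implies $z=x$ and $z^\infty\in C(q,x)\subset U$.
\end{proof}

Section~\ref{State} defines the invariants used in the recursion and states the three theorems on which it rests.
We prove the first of these in Section~\ref{Composite}, and the other two, together with Theorem~\ref{main}, in Section~\ref{Rigid}.
Section~\ref{Enumeration} contains the proofs of Theorem~\ref{rank two} and of three conjectures from~\cite{CR}.

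\section{The state of a system}\label{State}

Fix a weighted tuple in $G$ and an integer $t\geq0$.
A nontrivial subgroup $H$ is \emph{$t$-solid} if no cut of cost at most $t$ crosses its limit set $\partial H$.
A \emph{$t$-block} is a maximal $t$-solid subgroup.
The \emph{width} of $g\neq1$ is the least cost of a cut crossing $\{g^+,g^-\}$.
If $H$ preserves a set $S\subset\partial G$ with at least two points, then the closure of $S$ contains $\partial H$.
So to prove that $H$ is $t$-solid it suffices to find such a set $S$ that no cut of cost at most $t$ crosses.

\begin{lemma}\label{blocks}
Let $X$ be minimal.
For $z,z'\in X^{\pm1}$, write $z\sim z'$ if every $A$ with $f(A)\leq t$ contains both or neither.
Each equivalence class is either a singleton $\{z\}$ with $n_z\leq t$ or a set $B^{\pm1}$ with $B\subset X$.
The $t$-blocks are the conjugates of these subgroups $\langle B\rangle$, and each $t$-solid subgroup lies in exactly one $t$-block.
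The limit sets of two distinct $t$-blocks lie on opposite sides of some cut of cost at most $t$.
\end{lemma}

\begin{proof}
If $n_z\leq t$ then $\{z\}$ is a class, and otherwise $z\sim z^{-1}$ by Whitehead's theorem.

Let $f(U)\leq t$ and $p\in\langle B\rangle$.
By Lemma~\ref{straighten}, the ends $pz^\infty$ with $z\in B^{\pm1}$ lie on one side of $U$.
The vertices $p$ and $pz$ share one of these ends, so the side does not depend on $p$.
Such ends are dense in $\partial\langle B\rangle$, so $\langle B\rangle$ is $t$-solid.

Conversely, let $H$ be $t$-solid.
At each vertex of the convex hull of $\partial H$, all directions of the hull are equivalent, since otherwise a translate of some $A$ with $f(A)\leq t$ would cross $\partial H$.
There are at least two directions, so their class is a set $B^{\pm1}$, and adjacent vertices give the same $B$.
Thus the hull lies in the subtree spanned by a coset $p\langle B\rangle$.
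Distinct subtrees of this kind share no edge.
Hence $H\leq p\langle B\rangle p^{-1}$, and $H$ lies in no other subgroup of this form.

Finally, let $H$ and $H'$ be $t$-blocks.
If no cut of cost at most $t$ crosses $\partial H\cup\partial H'$, then none crosses the union of its translates under $\langle H,H'\rangle$, so $H=H'$.
\end{proof}

In particular, blocks are free factors, so they are malnormal.
The ranks of the $t$-blocks, taken up to conjugacy, add up to the number of $x\in X$ with $n_x>t$.
Therefore
\begin{equation}\label{length}
	\ell=\sum_{t\geq0}\ \sum_{\text{$t$-blocks $H$ up to conjugacy}}\rank H.
\end{equation}

A \emph{system} is a weighted tuple in a free group $G$ of rank at least $2$ such that $G$ is $0$-solid.
By Lemma~\ref{blocks}, this means that $G$ has no nontrivial free splitting in which all curves are elliptic.
Isomorphisms of systems preserve the numbering, orientations and weights of the curves.

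\begin{definition}
The \emph{state} of a system consists of its weights and, for each $t$, the multiset of pairs
\[
	\bigl(\rank H,\ \{i: c_i\text{ is conjugate into }H\}\bigr),
\]
where $H$ runs over the $t$-blocks up to conjugacy.
Its \emph{height} is the least $t$ for which there are no $t$-blocks.
\end{definition}

The word ``state'' will always mean the state of some system.
The state determines the rank, the length and the width $\mu_i$ of each curve.
Weights and widths are at most the height $h$, and $h\leq\ell\leq h\rank G$.
Call a curve \emph{heavy} if $2m_i\geq\mu_i$ and \emph{light} otherwise.

\begin{lemma}\label{heavy}
A system of rank $r$ has at most $2\cdot4^r$ heavy curves.
\end{lemma}

\begin{proof}
Take a minimal basis and apply Lemma~\ref{blocks} with $t=\mu_i$.
At some vertex, the axis of $c_i$ has two inequivalent directions.
So $c_i$ contributes at least $m_i$ to the cost of some set $A$ with $f(A)\leq\mu_i$.
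Each of the $4^r$ sets $A$ arises in this way from at most two heavy curves.
\end{proof}

A system is a \emph{surface} if $G$ is the fundamental group of a compact surface whose boundary components are the curves.
It is \emph{rigid} if it is not a surface and $G$ has no nontrivial cyclic splitting in which the curves are elliptic.
Surfaces and rigid systems are \emph{atoms}, and all other systems are \emph{composite}.
These notions do not involve the weights.

A \emph{normal splitting} of a system is a finite bipartite graph of groups for $G$, with at least one edge, of the following form.
It has \emph{large} vertices $v$, whose groups $G_v$ are not cyclic, and \emph{cyclic} vertices $u$, with groups $\langle z_u\rangle$.
An edge $e$ from $v$ to $u$ identifies an element $c_e\in G_v$ with $z_u^{d_e}$.
The \emph{degree} $\sum_{e\ni u}|d_e|$ of each cyclic vertex is at least $2$.
Each curve is either the class of some $z_u^{\pm1}$ or is carried by a large vertex.
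At each $v$, the classes of the $c_e$ and the curves carried by $v$ are not proper powers and are distinct up to inversion in $G_v$; they form the \emph{induced tuple}.

\begin{theorem*}[{Cashen~\cite[Theorem~4.25]{Cashen}; see also~\cite{GL}}]
A composite system has exactly one normal splitting whose induced tuples are atoms and whose edge groups are elliptic in every cyclic splitting in which the curves are elliptic.
An atom has none.
\end{theorem*}

This splitting is the \emph{JSJ decomposition}.
We now describe the finite data that remain when its vertex groups are replaced by states.

\begin{definition}
A \emph{scheme} $\tau$ consists of the following.
\begin{itemize}
\item A finite connected bipartite graph with at least one edge, with numbered large and cyclic vertices, and with a nonzero integer $d_e$ on each edge. Every cyclic vertex has degree at least $2$.
\item For each large vertex $v$, a state $s_v$ and a \emph{kind} $\kappa_v\in\{\rig,\surf\}$. The curves of $s_v$ are called \emph{slots}, and the edges at $v$ occupy distinct slots.
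\item \emph{Labels} $1,\dots,k$, each with a sign and a positive weight, placed on unoccupied slots and on cyclic vertices. Each unoccupied slot carries exactly one label, of the same weight as the slot, and each cyclic vertex carries at most one.
\end{itemize}
Let $m_e$ and $\mu_e$ be the weight and width of the slot of $e$, and put $\nu_e=\mu_e-m_e$.
Let $m_u$ be the weight of the label on $u$, or $0$ if there is none.
We impose two conditions.
First, there is no \emph{seam}, that is, no unlabeled cyclic vertex of degree $2$ all of whose neighbors have kind $\surf$.
Second, the scheme is \emph{balanced}: at each cyclic vertex $u$, every incident edge has width equal to
\begin{equation}\label{balance}
	\mu_u:=m_u+\sum_{e\ni u}|d_e|\,\nu_e.
\end{equation}
\end{definition}

Given atoms $y_v$ of the prescribed states and kinds, we \emph{glue} them along $\tau$ by identifying the curve in the slot of $e$ with $z_u^{d_e}$.
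The labels and their signs specify curves in the fundamental group of this graph of groups.

A \emph{relabeling} renumbers the vertices, permutes and inverts slots at each large vertex, and inverts some of the $z_u$.
It changes the signs of labels and of the $d_e$ accordingly.
We always number the large vertices in nondecreasing order of their numbers of slots.
The relabelings then form a finite group $R_\tau$, which depends only on these numbers and on the number of cyclic vertices.

For $t\geq0$ define a graph $\Lambda_t$.
Its vertices are the $t$-blocks listed in the states $s_v$ and the cyclic vertices $u$ with $\mu_u>t$.
Each edge $e$ at such a vertex $u$ joins $u$ to the block containing the slot of $e$.
To a component of $\Lambda_t$ we assign the rank $1+\sum(\rank H-1)$, summed over its blocks $H$, and the set of labels carried by its vertices.
Let $s(\tau)$ consist of the weights of the labels and these data for all $t$.

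\begin{theorem}\label{gluing}
Gluing atoms along a scheme $\tau$ produces a free group and a composite system with state $s(\tau)$, whose JSJ decomposition is the given graph of groups.
Every composite system arises in this way, and the scheme and the isomorphism classes of the atoms are unique up to relabeling.
\end{theorem}

\begin{example}
The JSJ decomposition of $w=a^2bab^{-1}$ has a cyclic vertex $\langle a\rangle$ and a pair of pants with boundary curves $a^2$, $bab^{-1}$ and $w$.
The two edges have $d_e=2$ and $d_e=1$.
Give the boundary curves weights $2,2,1$.
The whole pants group is a block for $t\leq1$, the blocks for $t=2$ are $\langle a^2\rangle$ and $\langle bab^{-1}\rangle$, and there are none for $t\geq3$.
Both edges have $\mu_e=3$ and $\nu_e=1$, so the scheme is balanced.
The graph $\Lambda_2$ is connected and has rank $1$, and Equation~\eqref{length} gives $\ell=2+2+1=5$.
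\end{example}

Let $Y_s$ be the finite set of isomorphism classes of systems with state $s$.
For $y\in Y_s$, let $\Mod(y)$ be the subgroup of $\Out G$ fixing every curve.
Signed permutations of $\{1,\dots,k\}$ act on systems by permuting and inverting curves, and they act on schemes through the labels.
For a signed permutation $\sigma$ preserving $s$, define
\[
	N_s(\sigma)=\#\{y\in Y_s:\sigma y=y\},\qquad
	E_s(\sigma)=\sum_j(-1)^j\tr\Bigl(\sigma\Bigm|\bigoplus_{y\in Y_s}H_j(\Mod(y);\Q)\Bigr).
\]
The action on homology is well defined because inner automorphisms act trivially.
A superscript $\rig$, $\surf$ or $\comp$ restricts $y$ to rigid, surface or composite systems.
We want $N_s(1)$, but it is $E_s$ that can be computed directly.

\begin{theorem}\label{local}
Fix $r$ and $k$.
In time polynomial in $h$, one can list the states $s$ of rank $r$ and height at most $h$ with $k$ curves, and compute all values $E_s(\sigma)$.
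\end{theorem}

For a scheme $\tau$, let $V_\tau$ be the direct sum over the cyclic vertices $u$ of the spaces $\Q^{\{e\ni u\}}/\Q(1,\dots,1)$.
A relabeling acts on these spaces by permuting the edges, with a sign $-1$ wherever it inverts $z_u$.

\begin{theorem}\label{recursion}
We have
\[
	E_s^{\comp}(\sigma)=\sum_{s(\tau)=s}\frac1{|R_\tau|}\sum_{\substack{\rho\in R_\tau\\ \rho\sigma\tau=\tau}}\det(1-\rho\mid V_\tau)\prod_v E_{s_v}^{\kappa_v}(\rho_v).
\]
Here $v$ runs over one large vertex from each cycle of $\rho$, and $\rho_v$ is the signed permutation of the slots of $v$ induced by $\rho^j$, where $j$ is the length of the cycle.
The same formula holds with $N$ in place of $E$ and with the determinant omitted.
\end{theorem}

\section{Composite systems}\label{Composite}

This section is devoted to Theorem~\ref{gluing}.
The following lemma explains the role of seams.

\begin{lemma}\label{two lines}
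In a system, every nontrivial cut crosses at least two lines.
In a rigid system, it crosses at least three.
\end{lemma}

\begin{proof}
Give all curves weight $1$ and choose a minimal basis.
Let $U$ be a nontrivial cut with $f(U)\leq2$.
The ends $pz^\infty$ are dense, and adjacent vertices share such ends, so some set $A_p$ in Lemma~\ref{straighten} is proper and nonempty.
Blow up the vertex of the rose into an edge $\epsilon$ according to $A_p$.
The curves become immersed loops that traverse $\epsilon$ a total of $f(A_p)$ times, where $1\leq f(A_p)\leq2$.
Let $\Gamma'$ be the complement of the open edge $\epsilon$.

If only one curve $c_i$ traverses $\epsilon$, and only once, then $G=\pi_1\Gamma'*\langle c_i\rangle$, which is impossible for a system.

Suppose that $\epsilon$ is traversed twice.
The curves traversing it are $\epsilon\alpha$ and $\epsilon\alpha'$ up to inversion, or $\epsilon\alpha\epsilon\alpha'$, or $\epsilon\alpha\epsilon^{-1}\alpha'$, where $\alpha$ and $\alpha'$ are paths in $\Gamma'$.
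Their mapping cylinders meet along $\epsilon$ in a surface $\Sigma$ of Euler characteristic $-1$.
Its boundary consists of these curves and of circles attached to $\Gamma'$, along $\alpha^{-1}\alpha'$ in the first two cases and along $\alpha$ and $\alpha'$ in the third.
The attaching loops are nontrivial, since the curves are reduced, distinct and not squares.
We obtain a cyclic splitting of $G$, with a vertex group $\pi_1\Sigma$, in which all curves are elliptic.
If it is nontrivial, the system is not rigid.
If it is trivial, then $G=\pi_1\Sigma$ and all curves are boundary components.
Every boundary component is then a curve, since otherwise an essential arc with both ends on it would give a free splitting.
So the system is a surface.
\end{proof}

In particular, $\nu_e\geq1$ for every edge of a scheme.
Now fix a scheme and atoms $y_v$.
Let $G$ be the glued group, which is not yet known to be free, and let $\T$ be its Bass--Serre tree.
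The edge groups at a large vertex of $\T$ are distinct maximal cyclic subgroups, so a nontrivial element fixes at most one cyclic vertex.
A nontrivial power of a curve in an unoccupied slot fixes only one vertex.
It follows that the labeled curves are not proper powers and are distinct up to inversion.
Each of their lines belongs to one vertex of $\T$, lying over the vertex that carries the label.
We call these the \emph{labeled lines}.

A \emph{coloring} of a subtree of $\T$ assigns to each vertex $p$ a clopen set $U_p\subset\partial G_p$.
We require that all but finitely many $U_p$ are trivial, and that adjacent vertices agree on the two endpoints of their edge group.
A coloring \emph{crosses} an edge if it separates these endpoints.
Its \emph{cost} is the total weight of the labeled lines that it crosses.

Colorings of $\T$ correspond to clopen subsets of the space of ends of $G$.
To see this, use the tree of spaces in which Cayley trees of the vertex groups are joined by ladders.
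A finite subtree of one Cayley tree meets only finitely many ladders.
Hence every coloring is induced by a set of vertices with finite coboundary, and conversely every such set induces a coloring.
When $G$ is free, colorings of $\T$ are therefore the cuts of $G$, with the same cost.

Let $\tilde e$ be an edge of $\T$ over $e$, joining a large vertex $p$ to a cyclic vertex $q$.
Removing $\tilde e$ leaves two subtrees.
The one containing $p$ is the \emph{branch} of $\tilde e$.
The other lies \emph{beyond} $\tilde e$, and it consists of $q$ and the other branches at $q$.
There are $|d_e|$ edges over $e$ at $q$.

\begin{lemma}\label{branch}
Among colorings that cross $\tilde e$, the least cost on the branch of $\tilde e$ is $\nu_e$, and the least cost beyond $\tilde e$ is $m_e$.
Every coloring of $\T$ costs at least the cost of $U_p$ in the atom at $p$.
Every cut of $G_p$ extends to a coloring of $\T$ of the same cost.
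\end{lemma}

\begin{proof}
Equation~\eqref{balance} says that $m_e$ is $m_u$ plus the sum of the numbers $\nu$ over the other branches at $q$.
So the claim about branches implies the claim about the subtree beyond an edge.
This in turn implies the last two statements, where we extend a cut by a constant color beyond each edge that it does not cross.

For the lower bound on a branch, we use induction on the number of nontrivially colored vertices.
The cut $U_p$ crosses the line of $\tilde e$, so the other lines that it crosses in the atom have total weight at least $\mu_e-m_e=\nu_e$.
Each is a labeled line or the line of an edge $\tilde e'$.
In the second case the coloring costs at least $m_{e'}$ beyond $\tilde e'$, by induction.

For the upper bound, choose a cut $U_p$ of cost $\mu_e$ that crosses the line of $\tilde e$.
Extend it by a constant color beyond the edges that it does not cross, and repeat the construction in each branch beyond the other edges that it crosses.
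If this process stops, the cost is $\nu_e$.
A branch reached in one step through an edge $\tilde e'$ has $\nu\leq m_{e'}\leq\nu_e$.
If $\nu=\nu_e$, then the intermediate cyclic vertex is unlabeled of degree $2$, and $U_p$ crosses exactly two lines, so $p$ is a surface by Lemma~\ref{two lines}.
Equality in two consecutive steps would therefore produce a seam.
The numbers $\nu$ are positive integers and each step reaches finitely many branches, so the process stops.
\end{proof}

\begin{lemma}\label{free}
Let $g\in G$ be hyperbolic in $\T$, and let $q$ be a cyclic vertex over $u$ on its axis.
Then some coloring of cost $\mu_u$ gives different colors to the two ends of the axis.
Moreover, $G$ is free.
\end{lemma}

\begin{proof}
Let $z$ generate $G_q$.
Color each branch at $q$ as in the proof of Lemma~\ref{branch}, with $z^+$ inside the cut and $z^-$ outside.
The total cost is $\mu_u$.
In the branch containing the forward end of the axis, the axis leaves the first vertex $p$ through some edge $\tilde e'$.
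Translate the coloring of this branch by a power of the generator of its edge group.
By north--south dynamics on $\partial G_p$, we can arrange that both endpoints of $\tilde e'$ have the color of $z^+$.
Everything beyond $\tilde e'$ then has this color.
In the same way we give the backward end the color of $z^-$.

Thus the positive and negative powers of a hyperbolic element converge to different ends of $G$.
The same holds for nontrivial elliptic elements, since cuts of vertex groups extend.
So $G$ has no one-ended free factor.
As $G$ is finitely generated and torsion-free, it is free by the theorems of Grushko and Stallings.
\end{proof}

\begin{lemma}\label{glued blocks}
The conjugacy classes of $t$-blocks of $G$ correspond to the components of $\Lambda_t$, and they have the ranks and contain the curves recorded in $s(\tau)$.
\end{lemma}

\begin{proof}
Form a $G$-graph $\T_t$ as follows.
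Its vertices are the pairs $(p,H)$, with $p$ large and $H$ a $t$-block of $G_p$, and the cyclic vertices $q$ with $\mu_q>t$.
Each edge of $\T$ at such a vertex $q$ joins $q$ to the pair $(p,H)$ for which $H$ contains the edge group.
The map $\T_t\to\T$ is locally injective, so it embeds each component.
Since blocks are malnormal, $\T_t/G=\Lambda_t$.
The stabilizer of a component is a graph of groups with cyclic edge groups, so its Euler characteristic gives the rank assigned to the component.
It remains to show that distinct components have distinct stabilizers and that these stabilizers are the $t$-blocks.
The statement about curves then follows, because by Lemma~\ref{branch} an element of $G_p$ has the same width in $G_p$ as in $G$.

By Lemma~\ref{branch}, a cut of cost at most $t$ is constant on the limit set of each vertex group of $\T_t$.
Adjacent limit sets meet, so the cut is constant on their union over a component.
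Hence the stabilizer of a component is $t$-solid.

Let $K$ be a $t$-block of $G$.
If $K$ is elliptic in $\T$, then it fixes a vertex of $\T_t$, because cuts of vertex groups extend at the same cost.
Otherwise let $\T_K$ be its minimal subtree, which is a union of axes.
Every cyclic vertex $q$ of $\T_K$ has $\mu_q>t$ by Lemma~\ref{free}.
Suppose that two edges of $\T_K$ at a large vertex $p$ have groups in different $t$-blocks of $G_p$.
Lemma~\ref{blocks} gives a cut of cost at most $t$ separating these blocks.
Its extension has opposite constant colors beyond the two edges, so it crosses $\partial K$, a contradiction.
Therefore $\T_K$ lifts equivariantly to $\T_t$.
In either case $K$ stabilizes a component, and by maximality $K$ is its stabilizer.

Finally, suppose that the stabilizer of a component $C$ also stabilizes a component $C'$.
Take $g\neq1$ in a vertex group of $C$.
Being elliptic, $g$ fixes a vertex of $C'$, so it fixes the path in $\T$ between the images of the two vertices.
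It has width greater than $t$, and it lies in exactly one $t$-block at each large vertex of this path.
Hence the path lifts to $\T_t$, and $C=C'$.
\end{proof}

Since $\Lambda_0$ is the whole graph, the glued tuple is a system.

\begin{lemma}\label{universal}
The edge groups of $\T$ are elliptic in every cyclic splitting of $G$ in which the curves are elliptic.
\end{lemma}

\begin{proof}
Suppose that the generator $z$ of a cyclic vertex $q$ is hyperbolic in such a splitting.
Then $q$ is unlabeled.
An edge on the axis of $z$ has a nontrivial stabilizer $\langle g\rangle$, since there is no free splitting in which the curves are elliptic.
This edge divides $\partial G\setminus\{g^+,g^-\}$ into two open sides.
The points $z^+$ and $z^-$ lie on different sides, and no labeled line joins the two sides.

If the limit set of a branch contains neither $g^+$ nor $g^-$, then the sides induce a coloring of that branch of cost $0$.
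As $\nu_e\geq1$, this coloring does not cross the edge of the branch.
So every branch at $q$ contains $g^+$ or $g^-$.
It follows that $q$ has degree $2$ and that $g$ is hyperbolic in $\T$, with axis through $q$.

At a neighbor $p$ of $q$, the sides induce a nontrivial cut of $G_p$.
It crosses no labeled line and, by the previous paragraph, no edge off the axis of $g$.
So it crosses at most two lines, and $p$ is a surface by Lemma~\ref{two lines}.
Thus $q$ is a seam, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing}]
The first statement follows from Lemmas~\ref{free}--\ref{universal} and Cashen's theorem.

For the second, take the JSJ decomposition of a composite system.
It has no seam.
Indeed, a seam would be an essential simple closed curve in a larger surface, where it is crossed by another such curve~\cite[Section~5.1]{GL}, and then its group would be hyperbolic in the dual splitting.
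So it suffices to show that exactly one choice of weights $m_e$ is balanced.

Let $\nu_e^*$ be the least cost of a coloring of the branch of $\tilde e$ that crosses $\tilde e$.
This does not involve any choice of weights, and it is finite because $G$ is free.
Suppose that $\nu_e^*=0$.
Take the symmetric difference of a coloring of cost $0$ and its translate by the generator $c$ of the edge group.
The result has cost $0$ and does not cross $\tilde e$.
It is nontrivial, because no $c$-invariant cut of $G_p$ separates $c^+$ from $c^-$.
Extending it by a constant color gives a nontrivial cut of $G$ of cost $0$, which is impossible.
So $\nu_e^*\geq1$.

Define $m_e=m_u+\sum_{e'\ni u}|d_{e'}|\nu_{e'}^*-\nu_e^*$.
This positive integer is the least cost beyond $\tilde e$ of a coloring that crosses $\tilde e$.
We can minimize the cost on a branch by first minimizing beyond each of the other edges at its first vertex.
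This gives $\nu_e^*=\mu_e-m_e$, so these weights are balanced.
Conversely, any balanced weights satisfy $\nu_e=\nu_e^*$ by Lemma~\ref{branch}, and then Equation~\eqref{balance} determines them.
\end{proof}

\section{Rigid systems}\label{Rigid}

If $y$ is rigid then $\Mod(y)$ is finite, by Paulin's theorem and Rips theory; see~\cite[Section~5]{Levitt}.
Hence $N_s^{\rig}=E_s^{\rig}$, and
\begin{equation}\label{rigid count}
	N_s^{\rig}=E_s^{\rig}=E_s-E_s^{\surf}-E_s^{\comp}.
\end{equation}
We count rigid systems by evaluating the right side.

Let $K$ be the spine of Outer space of rank $r$, formed from the marked graphs with no separating edges and no vertices of valence less than $3$.
Its simplices are chains of forest collapses.

\begin{theorem*}[Culler--Vogtmann~\cite{CV}]
Let $W$ be a finite set of conjugacy classes in $F_r$.
The union of the stars in $K$ of the roses that minimize the total length of $W$ is contractible.
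\end{theorem*}

For a system $y$, let $K_y$ be this complex for $W=\{c_1^{m_1},\dots,c_k^{m_k}\}$.
The group $\Mod(y)$ acts on it with finite stabilizers and finite quotient, so $H_*(\Mod(y);\Q)=H_*(K_y/\Mod(y);\Q)$.

To count the cells of these quotients we need an elementary lemma.
A \emph{loop} in a graph is an oriented, cyclically reduced cyclic path that is not a proper power.
Its \emph{census} records the number of occurrences in it of each path of length at most $2r$.

\begin{lemma}\label{transfer}
Fix a finite graph $\Gamma$ and integers $r$ and $k$.
Let $\alpha\in\Aut\Gamma$ and let $\sigma$ be a signed permutation.
Consider the $k$-tuples $c$ of loops, distinct up to inversion, that have prescribed censuses and satisfy $\alpha c=\sigma c$.
Their number can be computed in time polynomial in their total length.
\end{lemma}

\begin{proof}
The fixed group $A=\Aut\Gamma\times\{\pm1\}$ acts on loops, with $-1$ acting by inversion.
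It suffices to count, for each subgroup $H\leq A$, the loops with a given census that are fixed by $H$.
Indeed, M\"obius inversion over subgroups then gives the number of $A$-orbits of each type, where the type of an orbit is its isomorphism class as an $A$-set with a census function.
There are polynomially many types.
A tuple meets at most $k$ orbits, and the conditions on it depend only on their types and on its position in them.
So the number of tuples is a sum of polynomially many products of binomial coefficients.

Let $C$ be an oriented cycle with $N$ edges.
A loop of length $N$ has $N$ parametrizations $C\to\Gamma$.
If the loop is fixed by $H$, each of them is equivariant for a unique homomorphism from $H$ to the dihedral group $\Aut C$ whose orientation character is the projection to $\{\pm1\}$.
There are polynomially many homomorphisms.
Proper powers can be removed by M\"obius inversion over the rotation subgroups of $\Aut C$.
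It therefore suffices to count the immersions $C\to\Gamma$ with a given census that are equivariant for a given subgroup of $\Aut\Gamma\times\Aut C$.

Such a map is determined by its restriction to a fundamental arc for the image of this subgroup in $\Aut C$; the arc may end at midpoints of edges.
Whether a reduced path along the arc extends to an equivariant immersion, and the census of the extension, depend only on the census of the path and on its first and last $2r$ edges.
These data take polynomially many values and can be updated one edge at a time.
So the paths are counted by dynamic programming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\Delta$ run over the finitely many isomorphism types of a graph $\Gamma$ occurring in $K$ together with a chain of forests $\varnothing=\Phi_0\subsetneq\dots\subsetneq\Phi_j$, and put $\dim\Delta=j$.
Let $Z(\Delta,s)$ be the set of $k$-tuples of loops in $\Gamma$, distinct up to inversion and given the weights of $s$, with the following property.
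For some maximal tree containing $\Phi_j$, collapsing the tree gives a minimal basis and a system with state $s$.

The cells of $\bigsqcup_{y\in Y_s}K_y/\Mod(y)$ are the orbits of the groups $\Aut\Delta$ on the sets $Z(\Delta,s)$.
The signed permutation $\sigma$ permutes these cells and preserves the order of their vertices.
The Hopf trace formula and Burnside's lemma give
\begin{equation}\label{cell sum}
	E_s(\sigma)=\sum_\Delta\frac{(-1)^{\dim\Delta}}{|\Aut\Delta|}\sum_{\alpha\in\Aut\Delta}\#\{c\in Z(\Delta,s):\alpha c=\sigma c\}.
\end{equation}

A maximal tree has at most $2r-3$ edges, so the census of a loop determines its Whitehead graph in every rose obtained from $\Gamma$.
By Whitehead's theorem and Lemma~\ref{blocks}, the censuses and weights determine whether such a rose is minimal and, if it is, all the blocks.
Thus membership in $Z(\Delta,s)$ can be decided from the censuses.
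The loops have total length at most $2r^2h$, so there are polynomially many censuses, and Lemma~\ref{transfer} evaluates Equation~\eqref{cell sum}.
To list the states, run through all weights up to $h$ and all censuses on the rose for which Lemma~\ref{transfer}, with $\alpha$ and $\sigma$ trivial, gives a positive count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recursion}]
A \emph{labeling} of a composite system $y$ numbers the vertices of its JSJ decomposition, numbers and orients the induced curves at each large vertex, and chooses the generators $z_u$.
The group $R_\tau$ acts simply transitively on the labelings.
By Theorem~\ref{gluing}, isomorphism classes of labeled systems correspond to pairs $(\tau,(y_v))$.
The formula for $N$ follows by Burnside's lemma.

Let $\Mod^0(y)$ be the finite-index normal subgroup of $\Mod(y)$ that fixes the labelings.
Form the sum of the spaces $H_*(\Mod^0(y);\Q)$ over the labeled classes lying over $y$.
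By transfer, its space of $R_\tau$-coinvariants is $H_*(\Mod(y);\Q)$.
So $E_s^{\comp}(\sigma)$ is obtained by averaging, over the relabelings $\rho$, the alternating traces of $\rho\sigma$ on these sums.
Only schemes with $\rho\sigma\tau=\tau$ contribute.

By Levitt~\cite[Propositions~2.1, 2.2 and~3.1]{Levitt}, automorphisms of vertex groups that fix the incident edge groups up to conjugacy extend to $G$, the kernel of restriction is generated by twists, and the twists satisfy only the vertex and edge relations.
In our setting this gives an exact sequence
\[
	1\longrightarrow\bigoplus_u\langle z_u\rangle^{\{e\ni u\}}/\langle z_u\rangle\longrightarrow\Mod^0(y)\longrightarrow\prod_v\Mod(y_v)\longrightarrow1,
\]
where each $\langle z_u\rangle$ is embedded diagonally.
The extension is central, since $\Mod^0(y)$ fixes the graph and the orientations of the $z_u$.
The kernel tensored with $\Q$ is $V_\tau$.

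The Lyndon--Hochschild--Serre spectral sequence is natural under isomorphisms, and alternating traces are the same on all its pages.
Summed over all choices of the atoms, its second page is
\[
	{\textstyle\bigwedge^*}V_\tau\otimes\bigotimes_v\Bigl(\bigoplus_{y_v}H_*(\Mod(y_v);\Q)\Bigr).
\]
The first factor contributes $\det(1-\rho\mid V_\tau)$.
The alternating trace of a map that cyclically permutes the factors of a graded tensor product equals the alternating trace of its return map on one factor.
This gives the stated product.
\end{proof}

The pieces of a system may have the same rank as the system and more curves, so we must check that the recursion stays within a polynomial number of states.
The \emph{excess} of a state is its number of light curves minus its number of heavy curves.

\begin{lemma}\label{termination}
Let $\tau$ be a scheme such that $s(\tau)$ is a state of rank $r$ and height $h$.
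\begin{enumerate}
\item[(i)] The heights of the $s_v$ and the numbers $|d_e|$ are at most $h$.
\item[(ii)] If atoms of the prescribed states and kinds exist, then $\tau$ has at most $C_r=4r+2r\cdot4^r$ edges.
\item[(iii)] Either every $s_v$ has rank less than $r$, or there is a single large vertex $v$. In the second case $s_v$ has rank $r$, greater total weight than $s(\tau)$, and no greater excess.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from the definition of $s(\tau)$ and from $|d_e|\leq\mu_u$.

We have $\sum_v(\rank s_v-1)=r-1$, so there are fewer than $r$ large vertices.
The slot of an edge $e$ at $u$ is light exactly when $\nu_e>\mu_u/2$.
By Equation~\eqref{balance}, at most one edge at $u$ is light, and it has $|d_e|=1$.

In case~(ii), the first Betti number of the graph is at most $r$.
Hence at most $4r$ edges end at cyclic vertices of valence at least $2$.
Every other edge has $|d_e|\geq2$, so its slot is heavy, and Lemma~\ref{heavy} applies.

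For~(iii), suppose that there is a single large vertex.
A label on a slot has the same weight and width in $s_v$ as in $s(\tau)$, and a label on $u$ has width $\mu_u$.
Each edge at $u$ has $m_e>m_u$, because $u$ has degree at least $2$.
So the total weight increases.
If $u$ is unlabeled and has a light edge, then it also has a heavy edge, so its edges contribute at most $0$ to the excess.
If $u$ has a light label, they contribute at most $1$.
If $u$ has a heavy label, they are all heavy and contribute at most $-1$.
In each case this is at most the contribution of $u$ to the excess of $s(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\geq1$.
Write $w\neq1$ as $c^m$, where $m\geq1$ and $c$ is not a proper power, and let $G$ be the smallest free factor of $F_r$ containing $c$.
The orbit of $w$ determines, and is determined by, the isomorphism class of $(G,c,m)$.
By Whitehead's theorem a minimal basis of $G$ extends to a minimal basis of $F_r$, so the two lengths agree.
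Exactly one orbit of length $n$ has $G$ cyclic, and the others are systems.
Therefore
\[
	a_r(n)=1+\sum_s\left(N_s^{\rig}(1)+N_s^{\surf}(1)+N_s^{\comp}(1)\right),
\]
where $s$ runs over the states with one curve, rank at most $r$ and length $n$.

If we ignore weights, there are only finitely many surface systems of rank at most $r$, and their groups $\Mod(y)$ do not depend on the weights.
Their contributions to $N_s^{\surf}$ and $E_s^{\surf}$ thus form a fixed finite table.
For given weights, their states are found in polynomial time by Whitehead reduction and Lemma~\ref{blocks}.

To process a state $s$, list the schemes with at most $C_r$ edges and with $s(\tau)=s$, and first process the states at their vertices.
Theorem~\ref{recursion} then gives $E_s^{\comp}$ and $N_s^{\comp}$, Theorem~\ref{local} gives $E_s$, and Equation~\eqref{rigid count} gives $E_s^{\rig}$ and $N_s^{\rig}$.
We store the results, so that no state is processed twice.

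Consider a chain of recursive calls.
By Lemma~\ref{termination}, all heights in it are at most $n$.
The rank drops fewer than $r$ times, and each drop adds at most $C_r$ curves.
While the rank is constant the excess does not increase, and by Lemma~\ref{heavy} the number of curves is at most the excess plus $4^{r+1}$.
Hence the number of curves is bounded in terms of $r$ alone.
The total weight increases while the rank is constant, so the recursion has no cycles.
It therefore visits polynomially many states, each with polynomially many schemes.
All numbers that occur have polynomially many digits.
\end{proof}

\section{Enumeration in rank two}\label{Enumeration}

For $F_2=\langle a,b\rangle$ the spine $K$ is a tree, in which roses of valence $2$ alternate with theta graphs of valence $3$.
The group $\Out F_2=\operatorname{GL}_2(\Z)$ acts transitively on roses, on theta graphs and on edges.
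The stabilizer of a rose is the group $P$ of the eight signed permutations of $a$ and $b$.
The stabilizer of an edge is the subgroup $P_0$ of order four generated by the swap $a\leftrightarrow b$ and the inversion of both letters.
The stabilizer of a theta graph is $S_3\times\Z/2$.

\begin{proof}[Proof of Theorem~\ref{rank two}]
Fix a cyclic word $w\neq1$ and a rose with basis $a,b$.
In the two adjacent theta graphs, $w$ traverses the extra edge $f(\{a,b\})$ times and $f(\{a,b^{-1}\})$ times.
By submodularity, the sum of these numbers is at least $2\max(n_a,n_b)$.
So along a geodesic in $K$, no rose has length at least that of both neighboring roses and greater than that of one.
It follows that the roses in which $w$ has length at most $n$, together with their adjacent edges and theta graphs, form a subtree when there are any.
Its quotient by $\Stab(w)$ has Euler characteristic $1-b_1(\Stab(w))$, where $b_1$ is the first Betti number.

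Sum this over all orbits, and subtract the corresponding sum for $n-1$.
We obtain $a_2(n)=\theta-\delta+\beta$, with the following meanings.
\begin{itemize}
\item $\theta$ counts the cyclic reduced paths in the theta graph, up to its automorphisms, whose two least used edges are traversed $n$ times in total.
\item $\delta$ is the number of $P_0$-orbits minus the number of $P$-orbits of cyclic words of length $n$.
\item $\beta$ is the sum of $b_1(\Stab(w))$ over the orbits of length $n$.
\end{itemize}

We evaluate these with Burnside's lemma.
Let $\alpha$ be a permutation of the letters that is conjugate to its inverse in the relevant symmetry group and has order at most $4$.
The number of necklaces of length $N$ fixed by $\alpha$ is
\begin{equation}\label{necklaces}
	\frac1N\sum_{d\mid N}\varphi(d)\cdot\#\{\text{cyclically admissible words }u\,\alpha(u)\cdots\alpha^{d-1}(u)\text{ with }\alpha^d(u)=u\},
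\end{equation}
where $u$ has length $m=N/d$.
When $\alpha^d=1$, the count in braces is $\tr(\alpha M^m)$ for the transfer matrix $M$.

For reduced words in $F_2$, this trace is $3^m+(-1)^m+2$ for the identity and $3^m+(-1)^m-2$ for the inversion of both letters.
It is $3^m-(-1)^m$ for the other two elements of $P_0$ and for the two elements of order four, and $3^m+(-1)^m$ for the two inversions of a single letter.
When $\alpha^d\neq1$ the count is $0$, except that it is $2$ for the inversion of a single letter.
Now $8\delta$ is the sum of the numbers~\eqref{necklaces} over $P_0$ minus their sum over $P\setminus P_0$.
This gives the stated value of $\delta$.

Modulo the central involution, a cyclic reduced path in the theta graph is a necklace of even length in three colors in which adjacent colors differ.
Hence $\theta=\frac16(\theta_1+3\theta_2+2\theta_3)$, where $\theta_j$ counts such necklaces fixed by a given element of order $j$ in $S_3$.
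Mark the colors by variables $x,y,z$.
For the identity,
\[
	\sum_m\frac{\tr(M^m)}m=-\log(1-xy-yz-zx-2xyz)=\sum c(i,j,k)x^iy^jz^k.
\]
For a transposition, mark both exchanged colors by $x$. Then
\[
	\sum_m\frac{\tr(\alpha M^m)}m=\log\frac{1+x}{1-x-2xz}=\sum b(i,j)x^iz^j,
\]
and a block $u$ of content $x^iz^j$, repeated $2d$ times, gives color counts $di,di,2dj$.
For a $3$-cycle, all colors occur $n/2$ times, so $4\mid n$, and $\tr(\alpha M^m)=2^m-(-1)^m$.
Substitution in~\eqref{necklaces} gives $\theta_1$, $\theta_2$ and $\theta_3$.

It remains to find $\beta$.
Regard $\Out F_2$ as the extended mapping class group of a punctured torus.
A pseudo-Anosov class fixes only powers of the commutator, and twists about two different curves generate a group containing a pseudo-Anosov class.
Powers of the commutator have stabilizer $\operatorname{SL}_2(\Z)$, and powers of $a$ have infinite dihedral stabilizer; in both cases $b_1=0$.
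Any other word with infinite stabilizer is fixed by twists about exactly one curve.
Taking this curve to be $a$, we can write
\[
	w=a^{e_1}ba^{-e_2}b^{-1}a^{e_3}ba^{-e_4}b^{-1}\cdots
\]
with an even number of nonzero exponents $e_i$.
Here $(ab)$ and $(ab^{-1})$ occur equally often, counting inverses, so $w$ is minimal by~\cite[Theorem~1.6]{CR}.
Its length is $\sum(|e_i|+1)$.

The stabilizer of the curve is generated by the twist and by the two inversions of a single letter.
Each of these inversions conjugates the twist to its inverse.
Inverting $a$ negates the sequence $(e_i)$, and inverting both letters rotates it by one place.
So $b_1=1$ if the necklace $(e_i)$ differs from its negative, and $b_1=0$ otherwise.
The exception is the constant necklace $\pm(1,\dots,1)$, which is a power of the commutator and occurs when $4\mid n$.
Put $g(z)=2z^2/(1-z)$, the generating function of one exponent.
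By~\eqref{necklaces}, the unordered pairs consisting of a necklace and its distinct negative have generating function
\[
	-\frac14\sum_{d\text{ odd}}\frac{\varphi(d)}d\log\left(1-g(z^d)^2\right).
\]
Since $1-g(z)^2=(1-2z)(1+z)(1-z+2z^2)/(1-z)^2$, this gives the stated value of $\beta$.
\end{proof}

Cooper and Rowland define the \emph{size} of an orbit to be its number of minimal words up to rotation and signed permutation.
They show that an orbit of size greater than $5$ has the structure of a path.
The path is either simple, which is their type (P1), or folded in half, ending in a loop (P2) or a double edge (P3).
Three conjectures in~\cite[Section~5]{CR} assert that the counts in the next theorem are eventually constant.

\begin{theorem}\label{paths}
Let $g=g(z)=2z^2/(1-z)$ and $Q(z)=1/(1-g(z^2))$.
Fix $k\geq0$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] The number of orbits of length $n$ and size $n-k$ is the coefficient of $z^k$ in
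\[
	\frac z2\left(\frac{1+g^2}{(1-g^2)^2}-Q(z)\right)=5z^5+12z^6+17z^7+24z^8+67z^9+196z^{10}+\cdots.
\]
\item[(ii)] If $n\equiv k\bmod2$, the number of orbits of length $n$ and size $(n-k)/2$ that have type \textup{(P2)} for odd $n$, or type \textup{(P3)} for even $n$, is the coefficient of $z^k$ in $(1+z)Q(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the power of $a$ between two consecutive letters $b^{\pm1}$ a \emph{gap}.
The automorphism $\psi\colon b\mapsto ba^{-1}$ changes only the gaps between equal letters, and it changes the length of each by one.
By the proof of~\cite[Lemma~3.6]{CR}, the minimal words of an orbit of size greater than $5$ are represented by $w_0,\psi(w_0),\dots,\psi^M(w_0)$.
Here $w_0$ has an empty gap, and $M$ is the length of the shortest gap of $w_0$ that $\psi$ shortens.
The size is $M+1$ if the two ends are inequivalent.
Otherwise the path is folded and has size $\lfloor M/2\rfloor+1$, with a loop for odd $M$ and a double edge for even $M$.

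In both parts of the theorem, $n-M$ is bounded, so $M>n/2$ for large $n$.
Then $\psi$ shortens exactly one gap of $w_0$, and therefore it lengthens only the empty gap.
A unique signed permutation puts the long gap in the form $ba^Mb$.
The word is then determined by $M$ and the two sequences $U,V$ of nonzero exponents that precede and follow the empty gap.
Their lengths have even sum, and $\sum(|e|+1)$ over their entries is $n-M-2$.
Conversely, for large $M$ every such pair gives a minimal word by~\cite[Theorem~1.6]{CR}, and this word is the end of such a path.
The pairs have generating function $\sum_j(2j+1)g^{2j}=(1+g^2)/(1-g^2)^2$.

The other end of the path corresponds to $(\varepsilon V,\varepsilon U)$, where $\varepsilon=1$ if $U$ has odd length and $\varepsilon=-1$ otherwise.
The fixed points of this involution, which are the folded paths, have generating function $Q(z)$, and they have $M\equiv n\bmod2$.
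The remaining pairs count each simple path twice.
Both statements follow.
\end{proof}

The degree of the polynomial bound in Theorem~\ref{main} is large, and our argument does not give a practical method for $r\geq3$.
Is there a closed formula for $a_3(n)$ comparable to Theorem~\ref{rank two}?
Can $a_r(n)$ be computed in time polynomial in both $r$ and $n$?

\appendix

\section{Table of values in rank two}

The table gives the terms of Theorem~\ref{rank two} for $n\leq12$.
The last column agrees with the exhaustive computation in~\cite{CR}.
\[
\begin{array}{r|rrrrr|r}
n&\theta_1&\theta_2&\theta_3&\delta&\beta&a_2(n)\\ \hline
1&3&1&0&0&0&1\\
2&6&2&0&1&0&1\\
3&9&1&0&1&0&1\\
4&20&4&2&3&0&3\\
5&42&2&0&6&2&4\\
6&126&6&0&17&3&10\\
7&300&2&0&39&4&16\\
8&802&14&4&105&6&43\\
9&2148&6&0&274&14&101\\
10&6264&28&0&745&27&340\\
11&17232&8&0&2013&48&911\\
12&47848&70&10&5553&84&2544
\end{array}
\]

\end{document}
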